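# Tunneling splittings in polynomial time by quantum Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Monte Carlo scheme that finds exponentially small tunneling splittings of many-body systems to any relative accuracy, and we prove that its cost is polynomial. The splitting is expressed through average instanton shapes along a path of Hamiltonians that leads around the avoided crossing, so no small amplitude has to be normalized. The scheme applies to symmetric double wells with a submodular potential that stay gapped under a bias. For transverse-field Ising ferromagnets on any graph, and for open easy-axis antiferromagnetic chains with arbitrary bond disorder, the only spectral assumption is that the lowest doublet is well separated from the other levels. The cost is polynomial in the inverse of this separation and does not depend on the splitting.

---

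Tunneling between two equivalent vacua splits the ground level of a quantum system by an amount that is typically exponentially small in the number of particles taking part. Such splittings fix the oscillation period of a magnetic cluster, the lifetime of a qubit stored in an ordered state, and the cost of annealing through a first-order transition.

Path-integral methods reach these numbers by comparing trajectories that cross the barrier with trajectories that do not [1–5]. Prokof'ev, Svistunov and Tupitsyn [3] simulate the transition amplitude as a function of imaginary time and normalize it at short times, with a self-adjusting weight to bridge the orders of magnitude in between. Later work uses thermodynamic integration [4,5]. None of these methods comes with a bound on its running time in a large system. Simulations that wait for tunneling to occur are found to take a time growing as an inverse power of the splitting [6]. Algorithms with proven running times, classical [7–9] or quantum [10,11], give energies or free energies to an additive error at a cost polynomial in the inverse error. Those guarantees become exponential once the error must be smaller than the splitting.

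In this letter we prove that the splitting can be found to *relative* accuracy in polynomial time for a broad class of interacting systems. To our knowledge this is the first such guarantee. We first reduce the splitting to two properties of a weakly biased system, its gap and a ratio of two ground-state components. We then show that the required trajectories can be sampled efficiently, and obtain both properties from instanton shapes. Finally, we apply the result to ferromagnets and to the antiferromagnetic chain proposed as an example in Ref. [3].

Let $P$ be a partially ordered set with $n$ elements. A configuration $\sigma$ is a lower set of $P$, meaning that $p\in\sigma$ and $q<p$ imply $q\in\sigma$. If no two elements are comparable, $\sigma$ lists the up spins among $n$ spins $1/2$. If $P$ is a chain, $|\sigma|$ is the position of a particle on a line. The largest and smallest configurations are $\eta_1=P$ and $\eta_2=\emptyset$. The Hamiltonian is

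$$H=U-T,\qquad \langle\sigma|T|\sigma'\rangle=\begin{cases}\Gamma_p>0,&\sigma\oplus\sigma'=\{p\},\\0,&\text{otherwise},\end{cases}\tag{1}$$

where $\oplus$ is the symmetric difference. Any two configurations are joined by hops that toggle each differing element once: remove elements from the top down, then add elements from the bottom up. The diagonal potential $U$ is submodular,

$$U(\sigma\cup\sigma')+U(\sigma\cap\sigma')\le U(\sigma)+U(\sigma').\tag{2}$$

The two wells are mirror images. That is, we are given an order-reversing involution $p\mapsto\bar p$ with $\Gamma_{\bar p}=\Gamma_p$, and $U$ is invariant under $\sigma\mapsto\bar\sigma=\{p:\bar p\notin\sigma\}$. We are also given a submodular bias $V$ that vanishes at one known configuration $\eta$ and is at least $1$ elsewhere.

Choose $\Lambda\ge\max(n,2)$ such that $0\le U,V\le\Lambda$, $\sum_p\Gamma_p\le\Lambda$ and $\Gamma_p\ge1/\Lambda$. For a given $\gamma\in[1/\Lambda,1]$, put

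$$w=5\Lambda^4,\qquad \zeta=w^{-4n},\qquad u=\frac{12}{\gamma}\ln\frac1\zeta=\frac{48n}{\gamma}\ln w .\tag{3}$$

Write $E_0<E_1\le E_2\le\dots$ for the levels and $\Delta=E_1-E_0$ for the splitting of $H$, which is twice the tunneling amplitude of Ref. [3]. Our result is the following.

> *Assume that (i) $E_2-E_0\ge\gamma$ and $\Delta\le1/u$, and that (ii) for every $h>0$ the gap above the ground state of $H+hV$ is at least $\gamma\min(h,1)$. Then a classical randomized algorithm finds $\Delta$ with relative error $\varepsilon$ and success probability at least $3/4$. The number of operations and of evaluations of $U$ and $V$ is polynomial in $\Lambda$ and $1/\varepsilon$.*

Condition (i) is a quantitative form of the usual assumption of an isolated doublet. Condition (ii) says that the bias selects one well and causes no further transition. It will hold automatically for the magnets considered below.

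All constants in $O(\cdot)$ are absolute, and $c$ denotes positive absolute constants. It suffices to reach relative error $O(\varepsilon)$ for small $\varepsilon$. We may assume $\varepsilon\ge2^{-n}$. Otherwise the matrix has dimension at most $1/\varepsilon$ and can be diagonalized directly, with polynomially many digits by Eq. (4) below.

We shall vary the potential at fixed $T$. Call a potential *admissible* if it is submodular with values in $[0,w]$. For any such potential let $\psi_0>0$ and $\psi_1$ be the two lowest normalized eigenvectors, $\delta$ their energy difference, and $f=\psi_1/\psi_0$. Then

$$\psi_0(\sigma)\ge\zeta,\qquad \delta\ge\zeta^3.\tag{4}$$

Indeed, the eigenvalue equation gives $\psi_0(\sigma)\ge\psi_0(\sigma')/(2w^2)$ for neighboring configurations. Every configuration is within $n$ hops of one with $\psi_0\ge2^{-n/2}$, which proves the first bound. For the second, use
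$$\delta=\sum\Gamma_p\,\psi_0(\sigma)\psi_0(\sigma')\,[f(\sigma)-f(\sigma')]^2,$$
summed over neighboring pairs. Under $\psi_0^2$ the function $f$ has mean $0$ and variance $1$, so it changes by at least $2$ along some sequence of at most $n$ hops. Hence $\delta\ge4\zeta^2/(wn)\ge\zeta^3$.

Submodularity enters through monotonicity. A weight $W$ on a finite distributive lattice is log-supermodular if $W(x\cup x')W(x\cap x')\ge W(x)W(x')$. We use three standard properties of such weights. Summing over some of the variables preserves log-supermodularity [12]. Increasing functions have nonnegative covariance, which is the FKG inequality [13]. Conditional averages of an increasing function increase with the variables held fixed [14].

We also use a known observation [15]. If an irreducible reversible chain $\mathcal P$ has nonnegative spectrum and preserves increasing functions, then a positive second eigenvalue $\lambda$ has an increasing eigenfunction. To see this, note that increasing functions span all functions, so one of them, $\phi$, has a nonzero component in that eigenspace. This component is the limit of the increasing functions $\lambda^{-k}(\mathcal P^k\phi-\langle\phi\rangle)$.

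For $tw\le1$ the kernel

$$K(\sigma,\sigma')=\prod_{p\in\sigma\oplus\sigma'}t\Gamma_p\tag{5}$$

is log-supermodular in the pair $(\sigma,\sigma')$, and $K=1+tT+O(t^2)$ as $t\to0$ for a fixed system. By the Trotter formula, $\langle\sigma|e^{-\tau H}|\sigma'\rangle$ is log-supermodular. Letting $\tau\to\infty$ shows that $\psi_0$ is too. The reversible chain with two-step weight $\psi_0(\sigma)\langle\sigma|e^{-H}|\sigma'\rangle\psi_0(\sigma')$ therefore preserves increasing functions. Its eigenfunctions are $\psi_k/\psi_0$, so we may take $f$ increasing. We write
$$a=f(\eta_1)=\max f,\qquad -b=f(\eta_2)=\min f,\qquad z_i=\psi_0(\eta_i),\qquad \rho=z_1/z_2 .$$

Following Ref. [3], we study the amplitudes $A_{ji}(\tau)=\langle\eta_j|e^{-\tau H}|\eta_i\rangle$ at long times, here with explicit error bounds. Take the potential $U+hV$, with $h=0$ or

$$h=h_0\equiv\frac{\varepsilon^2}{2u\Lambda}.$$

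The bias raises each level by at most $\varepsilon^2/(2u)$, so $E_2-E_0\ge\gamma/2$ and $\delta u\le2$. Put $\hat H=H-E_0$. Since $e^{-\gamma u/2}=\zeta^6$, we have for $\tau\ge u$

$$\big\|e^{-\tau\hat H}\eta_i-z_i\,[\psi_0+f(\eta_i)e^{-\delta\tau}\psi_1]\big\|\le\zeta^6,\tag{6}$$

$$A_{ji}(\tau)=z_iz_je^{-E_0\tau}\,[1+f(\eta_i)f(\eta_j)e^{-\delta\tau}+r_{ji}],\qquad |r_{ji}|\le\zeta^4 .\tag{7}$$

Averaging $(a-f)(f+b)\ge0$ over $\psi_0^2$ gives $ab\ge1$. Positivity of $A_{21}(u)$ and Eq. (4) give $ab\,e^{-\delta u}\le1+\zeta^4\le e^{\delta u}$. Thus

$$1\le ab\le e^{2\delta u}.\tag{8}$$

Suppose now that $\Delta\le\varepsilon^2/(2u)$, and take $\beta=u/\varepsilon$. Then $\delta\beta\le\varepsilon$ for both values of $h$, and $\zeta^4\le\varepsilon\delta\beta$. By Eq. (8), the brackets in $A_{21}(\beta)$, $A_{11}(\beta)$ and $A_{22}(\beta)$ equal $\delta\beta$, $1+a^2$ and $1+b^2$, each up to a factor $1+O(\varepsilon)$. Equation (8) also gives $(1+a^2)^{-1}+(1+b^2)^{-1}=1+O(\varepsilon)$. Consequently

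$$\delta\beta=[1+O(\varepsilon)]\left(\rho\,\frac{A_{21}}{A_{11}}+\frac1\rho\,\frac{A_{21}}{A_{22}}\right).\tag{9}$$

At $h=0$, symmetry gives $\rho=1$ and $A_{11}=A_{22}$. Switching on $h_0$ multiplies the weight of each trajectory, and hence each amplitude, by a factor between $e^{-\varepsilon/2}$ and $1$. Comparing the two instances of Eq. (9), we find

$$\Delta=[1+O(\varepsilon)]\,\frac{\delta(h_0)}{\cosh\ln\rho(h_0)}.\tag{10}$$

By (ii), the numerator is at least $\gamma h_0$, which is only polynomially small. All the exponential smallness is in $\rho$, and we need $\ln\rho$ only to additive accuracy $\varepsilon$.

The simulation uses one type of ensemble, for an admissible potential that we again call $U$. It consists of trajectories $\sigma(\tau)$ that go from $\eta_1$ to $\eta_2$ in time $\beta\ge1$, with weight $\prod_{\rm hops}\Gamma_p\,d\tau\times\exp[-\int U\,d\tau]$. We now show that its values on a fine time grid can be sampled within any total variation distance $\theta$, in time polynomial in $w$, $\beta$ and $1/\theta$.

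Divide $\beta$ into $L$ steps of length $t\le1/w$. Give a discrete trajectory $x=(\sigma_0,\dots,\sigma_L)$, with $\sigma_0=\eta_1$ and $\sigma_L=\eta_2$, the log-supermodular weight

$$W(x)=\prod_{j=1}^{L}K(\sigma_{j-1},\sigma_j)\prod_{j=1}^{L-1}e^{-tU(\sigma_j)}.\tag{11}$$

Let $N$ count the hops, that is, the toggled elements. In both the continuous and the discrete ensemble, dropping $U$ and the order constraints bounds the weighted sum of $e^N$ by $\prod_p\sinh(e\beta\Gamma_p)$. Trajectories that remove the elements in one fixed order have total weight at least $e^{-\beta w}\prod_p(\beta\Gamma_p)/n!$. Using $\sinh y\le ye^y$ and Jensen's inequality, we get

$$\langle N\rangle\le\bar N\equiv n+n\ln n+4\beta w.\tag{12}$$

We may therefore ignore trajectories with $N>N_*=\bar N/\theta$.

To compare the two ensembles, fix a sequence of neighboring configurations $\xi_0,\dots,\xi_N$ from $\eta_1$ to $\eta_2$. Assign its hops to steps $1\le j_1\le\dots\le j_N\le L$. Put $k_i=j_{i+1}-j_i$, with $j_0=1$ and $j_{N+1}=L$, and give the assignment the weight $\prod_{\rm hops}(t\Gamma_p)\exp[-t\sum_ik_iU(\xi_i)]$. If the $j_i$ are distinct, this is exactly a weight (11). It is also the weight of the corresponding continuous trajectories, up to a factor $e^{O(twN)}$. Up to the same factor, assignments with ties bound the weight of all remaining trajectories in either ensemble.

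Ties are rare. Let $m=\lfloor\min\{(L-1)/(N_*+1),\,1/(tw)\}\rfloor$. If $k_i=0$, transfer between $1$ and $m$ units to it from the largest duration $k_l$. This lowers the weight by at most a factor $e$. For fixed $(i,l)$, the result determines both the original assignment and the amount transferred. Ties thus carry a fraction at most $e(N_*+1)^2/m$ of the total weight. For polynomially large $L$, the two ensembles on the grid are therefore within distance $O(\theta)$. Replacing the time integral of an observable bounded by $w$ with a grid sum costs a further $O(tw\bar N)$ on average.

We sample Eq. (11) by the heat-bath rule. Choose one of the $n(L-1)$ pairs $(p,j)$ at random. If toggling $p$ in $\sigma_j$ leaves a lower set, accept the new trajectory $x'$ with probability $W(x')/[W(x)+W(x')]$. This chain is an average of projections, so its spectrum is nonnegative, and it preserves increasing functions. We claim that for $L\ge2\bar N$ its gap is at least $c/(n^4L^6)$. The proof compares a trajectory with its translate in time, in the spirit of the sliding method for elliptic equations [16].

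Multiply $W$ by $\exp(-\kappa\sum_jj|\sigma_j|)$ with $\kappa=1/(nL^2)$, and call the normalized result $\pi$. The extra factor lies in $[e^{-1/2},1]$ and preserves log-supermodularity. It changes variances and probability flows, and hence the gap, by a bounded factor. It is therefore enough to treat the heat-bath chain for $\pi$.

Let $\omega=(\omega_0,\dots,\omega_{L-1})$ be a trajectory from $\eta_1$ to $\eta_2$ with one step fewer, and let $\omega^j$ be obtained from it by repeating $\omega_j$. To pass from $\omega^j$ to $\omega^{j-1}$, change slice $j$ from $\omega_j$ to $\omega_{j-1}$, toggling each differing element once. The product of the factors $K$ stays constant. All trajectories on the resulting route from $\omega^{L-1}$ to $\omega^0$ thus have the same probability up to a bounded factor. In particular, the probability that a step contains no hop is the same for all steps, up to a bounded factor. By Eq. (12), a constant fraction of the steps contain no hop on average. So the increasing event $F=\{\sigma_1=\eta_1\}$, which consists of the trajectories $\omega^0$, has $\pi(F)\ge c$.

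Define $r(\omega^{L-1})=\pi(\omega^0)/\pi(\omega^{L-1})$, and set $r=0$ on trajectories whose last step contains a hop. Then $\langle r\rangle=\pi(F)$. The translation changes $W$ by a factor independent of $\omega$, so

$$r(x)={\rm const}\times\exp\Big(-\kappa\sum_{j=1}^{L-1}|\sigma_j|\Big)\,\mathbf 1[\sigma_{L-1}=\eta_2].\tag{13}$$

Let $B$ be an increasing set of trajectories with probability $\alpha\in(0,1)$. Equation (13) shows that $r\,e^{\kappa\mathbf 1_B}$ is decreasing. The FKG inequality then gives $e^\kappa\langle r|B\rangle\le\langle r|B^c\rangle$, and also $\pi(B\cap F)\ge\alpha\pi(F)$. Therefore

$$\begin{aligned}\sum_{\omega:\,\omega^0\in B}\pi(\omega^0)-\sum_{\omega:\,\omega^{L-1}\in B}\pi(\omega^0)&\ge\alpha\langle r\rangle-\alpha\langle r|B\rangle\\&=\alpha(1-\alpha)\big[\langle r|B^c\rangle-\langle r|B\rangle\big]\\&\ge\alpha(1-\alpha)(1-e^{-\kappa})\,\pi(F).\end{aligned}\tag{14}$$

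The left side is at most the sum of $\pi(\omega^0)$ over routes that start outside $B$ and end inside it. Each such route contains an update that enters $B$. That update determines $\omega$, which is recovered by deleting the updated slice. The equilibrium flow $Q(x,x')$ through the update is at least $c\,\pi(\omega^0)/(nL)$. Hence the total flow into $B$ is at least $\Phi\min(\alpha,1-\alpha)$, with $\Phi=c/(n^2L^3)$.

Increasing sets suffice for the conductance argument [17]. Unless the gap is $1$, the second eigenvalue has an increasing eigenfunction. Let $\phi$ be this function shifted to have median zero. Integrating the flow bound over the level sets of $v=\phi|\phi|$, and then using the Cauchy–Schwarz inequality, gives

$$\Phi\langle\phi^2\rangle\le\sum Q\,|v(x)-v(x')|\le\Big(2\langle\phi^2\rangle\sum Q\,[\phi(x)-\phi(x')]^2\Big)^{1/2},\tag{15}$$

where the sums run over unordered pairs. The gap is thus at least $\Phi^2/2$, as claimed. The trajectory with all $n$ hops in the first step has probability at least $L^{-n}e^{-2\beta w}$ under Eq. (11). Starting there, $O(n^4L^6[\beta w+n\ln L+\ln\theta^{-1}])$ updates produce a sample within distance $\theta$.

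We can now estimate, to any inverse-polynomial additive accuracy, the antisymmetrized instanton shape of a bounded diagonal observable $Y$,

$$D_Y(\tau)=\big\langle Y(\sigma(\tau))-Y(\sigma(\beta-\tau))\big\rangle .\tag{16}$$

The remaining difficulty is the one that Ref. [3] calls normalization. Averages in this ensemble do not give the size of an exponentially small quantity such as $1/\rho$. They do give its logarithmic derivative, and the mirror symmetry supplies the integration constant: reflecting the bias turns $\rho$ into $1/\rho$. We therefore join the two biases by a gapped path that avoids $h=0$. Integration along paths that avoid a first-order transition is familiar from free-energy calculations [18]. The middle part of our path resembles inhomogeneous quantum annealing [19].

Put $R=4\Lambda^3$, $\bar V(\sigma)=V(\bar\sigma)$ and $V_\xi(\sigma)=|\sigma\oplus\xi|$. Choose neighboring configurations $\xi_0=\eta,\dots,\xi_k=\bar\eta$, with $k\le n$. Interpolate linearly between the successive potentials

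$$U+h_0V,\quad U+RV,\quad RV_{\xi_0},\ \dots,\ RV_{\xi_k},\quad U+R\bar V,\quad U+h_0\bar V.\tag{17}$$

All potentials on this path are admissible, and the gap is everywhere at least $g=\gamma h_0$. On the first segment this is condition (ii). On the second, the potential is at most $\Lambda$ at $\eta$ and at least $R$ elsewhere, so the gap is at least $R-3\Lambda$. The last two segments are mirror images of these.

On a middle segment, subtract the minimum of the potential. It then vanishes at one of the two configurations $\xi_i,\xi_{i+1}$ and is at least $R$ outside this pair. The $2\times2$ block $H_2$ on the pair has eigenvalues $\mu_0\le0$ and $\mu_1\ge\mu_0+2/\Lambda$, and $E_0\le\mu_0$. Since $\|T\|\le\Lambda$, completing the square in the coupling to the other states shows that $H$ is bounded below by the block-diagonal operator with blocks $H_2-2\Lambda^2/R$ and $R/2-\Lambda$. Hence $E_1-E_0\ge1/\Lambda\ge g$.

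Parametrize a segment by $s\in[0,1]$. Let $Y$ be the difference between its final and initial potentials, so that $|Y|\le w$, and let $\Pi=1-|\psi_0\rangle\langle\psi_0|$. First-order perturbation theory gives

$$\frac{d\ln z_i}{ds}=-\int_0^\infty c_i(\tau)\,d\tau,\qquad c_i(\tau)=\frac{\langle\eta_i|e^{-\tau\hat H}\Pi Y|\psi_0\rangle}{z_i},\tag{18}$$

with $|c_i(\tau)|\le w\zeta^{-1}e^{-g\tau}$. In the trajectory ensemble,
$$\langle Y(\sigma(\tau))\rangle=\frac{\langle\eta_2|e^{-(\beta-\tau)\hat H}Ye^{-\tau\hat H}|\eta_1\rangle}{\langle\eta_2|e^{-\beta\hat H}|\eta_1\rangle}.$$
For $\tau\le\beta/2$ this equals $\langle\psi_0|Y|\psi_0\rangle+c_1(\tau)+O(w\zeta^{-2}e^{-g\beta/2})$. The average at time $\beta-\tau$ has the same form with $c_2$ in place of $c_1$. The ground-state term cancels in $D_Y$, so

$$\frac{d\ln\rho}{ds}=-\int_0^{\beta/2}D_Y(\tau)\,d\tau+O\big(w\zeta^{-2}(\beta+g^{-1})e^{-g\beta/2}\big).$$

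Take $\beta$ to be a sufficiently large constant multiple of $g^{-1}\ln[w/(g\zeta\varepsilon)]$, which is polynomial. The error is then at most $\varepsilon/(n+4)$. Summing over the segments, and using that $\ln\rho$ changes sign between the two ends, we obtain

$$\ln\rho(h_0)=\frac12\sum_{\rm segments}\int_0^1ds\int_0^{\beta/2}D_Y(\tau)\,d\tau+O(\varepsilon).\tag{19}$$

The right side is the mean of an estimator bounded by $O(n\beta w)$: draw a segment, a value of $s$ and a trajectory. A polynomially fine grid for $s$ suffices, because a change $ds$ alters each weight by a factor $e^{O(\beta w\,ds)}$. By Hoeffding's inequality, polynomially many samples give $\ln\rho(h_0)$ to accuracy $O(\varepsilon)$.

The gap $\delta$ in Eq. (10) also follows from an instanton shape. Return to $h=0$ or $h=h_0$, take $\beta=6u$, and let $M(\sigma)=|\sigma|$. By Eqs. (4) and (8), $1-ab\,e^{-\delta\beta}\ge\zeta^3$. Equations (6) and (7) then give, for $u\le\tau\le5u$,

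$$D_M(\tau)=(a+b)\langle\psi_0|M|\psi_1\rangle\,\frac{e^{-\delta\tau}-e^{-\delta(\beta-\tau)}}{1-ab\,e^{-\delta\beta}}+O(n\zeta).\tag{20}$$

The function $M-f/(a+b)$ is increasing. Its covariance with $f$ under $\psi_0^2$ is therefore nonnegative, which says that $(a+b)\langle\psi_0|M|\psi_1\rangle\ge1$. Since $ab\ge1$ and $\delta u\le2$, the main term at $\tau=2u$ is at least $e^{-2\delta u}/3\ge e^{-4}/3$. The unknown prefactor cancels in the ratio

$$\frac{D_M(u)}{2D_M(2u)}=\cosh(\delta u)+O(n\zeta).\tag{21}$$

Measure both shapes to accuracy $\varepsilon^6/\Lambda^4$, which exceeds $n\zeta$ because $\varepsilon\ge2^{-n}$. As $|\cosh y-\cosh y'|\ge(y-y')^2/2$ for $y,y'\ge0$, this gives $\delta$ with additive error $O(\varepsilon^3/(\Lambda^2u))$.

The full algorithm is now short. First apply Eq. (21) at $h=0$. If the estimate exceeds $\varepsilon^2/(4u)$, its relative error is $O(\varepsilon)$ and we return it. Otherwise $\Delta\le\varepsilon^2/(2u)$, so Eq. (10) holds. Apply Eq. (21) at $h_0$, where the relative error is $O(\varepsilon)$ because $\delta\ge\gamma h_0\ge\varepsilon^2/(2\Lambda^2u)$. Compute $\ln\rho$ from Eq. (19), and return $\delta/\cosh\ln\rho$. Every step averages polynomially many bounded observables, and the proof is complete.

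For magnets, condition (ii) follows from a theorem of Bravyi, Gosset, Liu and Wong [10]; see also Ref. [11]. In terms of Pauli matrices, it states that on any graph

$$-\sum_{(i,j)}\big(J^z_{ij}Z_iZ_j+J^x_{ij}X_iX_j+J^y_{ij}Y_iY_j\big)-\sum_i\big(\mu^x_iX_i+\mu^z_iZ_i\big)\tag{22}$$

has a gap of at least $2\min_i\mu^z_i$, provided that $J^z_{ij}\ge\max(|J^x_{ij}|,|J^y_{ij}|)$ and all $\mu^z_i\ge0$.

The transverse-field Ising ferromagnet on any graph has the form (1), with no order relations, $\bar p=p$, and $U=\sum J_{pq}(1-Z_pZ_q)$, $J_{pq}\ge0$. Let $V$ count the down spins. Then $H+hV$ has the form (22) with $\mu^z_i=h/2$, up to a constant, so (ii) holds. Only (i) remains, and no expansion in the transverse fields is involved.

In some cases (i) can be checked as well. Suppose that one spin, with transverse field $\Gamma_0$, is coupled to every other spin with strength at least $\gamma$. At $\Gamma_0=0$ the Hamiltonian splits into two mirror blocks, each with gap at least $2\gamma$ by the same theorem. Hence $E_2-E_0\ge2\gamma-2\Gamma_0$ and $\Delta\le2\Gamma_0$, so (i) holds for $\Gamma_0\le1/(2u)$. This covers a central spin tunneling in an arbitrary ferromagnetic spin bath, with no spectral assumption.

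The many-body example of Ref. [3] is the easy-axis antiferromagnetic chain. We take $2\ell$ spins $1/2$ with open ends and allow arbitrary bond disorder,

$$H=\sum_{j=1}^{2\ell-1}\big[J_j(S^x_jS^x_{j+1}+S^y_jS^y_{j+1})+J^z_jS^z_jS^z_{j+1}\big],\qquad0<J_j\le J^z_j .\tag{23}$$

We work in the sector $S^z_{\rm tot}=0$, which contains both Néel states. Introduce the heights $y_j=2\sum_{i\le j}S^z_i$. The boxes lying under a height profile form a lower set of an $\ell\times\ell$ grid, so $n=\ell^2$. Union and intersection correspond to the pointwise maximum and minimum of profiles.

An exchange on bond $j$ toggles one box in column $j$. After every second spin is rotated by $\pi$ about the $z$ axis, its matrix element is $-J_j/2$. The potential is $\sum_jJ^z_j(y_{j+1}-y_{j-1})^2/8$ up to a constant. It is submodular because each term is a convex function of a difference of heights. The mirror symmetry is $y\to-y$.

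Let $V$ count the spins that differ from one Néel state. It is affine in the heights, hence submodular. Rotating every second spin by $\pi$ about the $x$ axis brings $H+hV$ to the form (22) with $\mu^z_i=h/2$. Its ground state is thus unique, with gap at least $h$, for all $h>0$. This state varies continuously with $h$ and tends to the Néel state, so it lies in the sector $S^z_{\rm tot}=0$. Condition (ii) follows. Whenever the Néel doublet satisfies (i), its splitting is computable in time polynomial in $\ell$, $1/\gamma$, $1/\varepsilon$, $\max J^z_j$ and $1/\min J_j$.

The lattice double well simulated in Ref. [3] corresponds to a single chain $P$. A union of chains describes any number of particles in even wells, coupled by springs $k_{ij}(x_i-x_j)^2$ with $k_{ij}\ge0$. The result applies to these systems too, but there (ii) remains an assumption.

The polynomial obtained here has a high degree. We have not optimized it and have made no numerical tests. The proof does not cover asymmetric wells, potentials that violate Eq. (2), the antiferromagnetic ring, or spectra with more than two nearly degenerate lowest levels.
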